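\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ilimit}{\,\varprojlim{}\!}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pres}{{\sf Pres}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\K}{{\bf K}}
\newcommand{\SB}{{\bf S}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Higher limits and automorphism groups of presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher limits over the category of free presentations of a group $G$ recover the homology of $G$. We show that they are part of the cohomology of the automorphism group of a large presentation, and we determine the rest. For every finitely generated $G$ we describe the stable integral cohomology of these groups with coefficients in any polynomial functor of the presentation. For finite and virtually polycyclic $G$ the stable answer is attained in an explicit linear range. In particular, in this range the congruence subgroup of $\Aut(F_n)$ attached to a finite group $G$ has the integral homology of $\Omega_0^\infty\Sigma^\infty BG_+$.
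\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and let $\Pres(G)$ be the category of presentations $R\mono F\overset{\pi}\epi G$ with $F$ free of finite rank. The limit of a representation $T:\Pres(G)\to{\sf Ab}$ consists of the elements that are insensitive to a change of presentation. Building on \cite{Q} and \cite{EM}, S. O. Ivanov and R. Mikhailov \cite{IM} showed that the derived functors of the limit recover several homology theories. For example,
\begin{equation}\label{int_IM}
H_{2m-i}(G,M)=\ilimit^i\ R_{ab}^{\otimes m}\otimes_{\Z[G]}M\ \ \text{ for } i<m.
\end{equation}

Such a formula compares all presentations at once. A single presentation has symmetries of its own, which form the group
$$\Aut(\pi)=\{\varphi\in\Aut(F)\ |\ \pi\varphi=\pi\}.$$
For finite $G$ these are the standard congruence subgroups of $\Aut(F)$. Restriction to one object gives a map
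\begin{equation}\label{int_res}
\ilimit^i\ T\longrightarrow H^i(\Aut(\pi),T(\pi)).
\end{equation}
It is natural to ask whether one large presentation already sees the higher limits, and what else its symmetries see. We answer both questions.

Put $Q=\Omega^\infty\Sigma^\infty$, write $Q_0$ for the component of zero, and let $\Q$ be the complex of representations $\pi\mapsto C_*(Q_0(BF_+))$. Let $H^*_{st}(T)$ be the cohomology of $\Aut(\pi)$ with coefficients in $T(\pi)$, stabilised by adding trivial generators to $\pi$. Suppose that $T$ is polynomial, as are the functors in \eqref{int_IM}. Our main result is the formula (see theorem \ref{main})
\begin{equation}\label{int_main}
H^i_{st}(T)=\Ext^i_{\Pres(G)}(\Q,T)=\ilimit^i\ T\ \oplus\ \Ext^i_{\Pres(G)}(\widetilde\Q,T),
\end{equation}
where $\widetilde\Q$ denotes reduced chains. It holds over $\Z$ and for every finitely generated group.

If $G$ is virtually polycyclic, then no passage to the limit is needed. There is a number $\ell$, at most $\log_2|G|$ for a non-trivial finite group, with the following property. For $T$ of degree $\le m$ and any presentation of rank $n$ (see theorem \ref{stability} and corollary \ref{congruence}),
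\begin{align}
H^i(\Aut(\pi),T(\pi))&=\Ext^i_{\Pres(G)}(\Q,T)&&\text{for } n\geq(\ell+2)(i+3)+2m,\label{int_fin}\\
H_i(\Aut(\pi),\Z)&=H_i(Q_0(BG_+),\Z)&&\text{for } n\geq(\ell+2)(i+3).\label{int_cong}
\end{align}
Thus \eqref{int_res} is a split monomorphism in this range, and an isomorphism for $i=0$. We do not claim stability at finite rank for arbitrary groups.

For presentations of infinite rank the second summand in \eqref{int_main} disappears, and the stable cohomology equals the higher limits (see theorem \ref{infinite}). That statement also holds for algebras, so it covers the formulas of \cite{IM} for Hochschild and cyclic homology.

The topological input is a computation of the $K$-theory of the groupoid $\A_G$ of homomorphisms from free groups of finite rank to $G$ (see theorem \ref{Ktheory}):
\begin{equation}\label{int_K}
\K(\A_G)\simeq\Sigma^\infty BG_+.
\end{equation}
So the stable homotopy type of $BG$ is determined by presentations and their isomorphisms.

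For $G=1$, the equivalence \eqref{int_K} is the theorem of S. Galatius \cite{G}, and \eqref{int_main} is due to A. Djament \cite{D}, whose proof uses that theorem. The equivalence \eqref{int_K} is anticipated by O. Randal-Williams \cite[\S 4]{RW}. He sketches a proof, by scanning, of the corresponding statement for graphs mapping to a connected space, and proves stability when that space is simply connected. For the space $BG$ one has to select components, because adding trivial loops does not change the image of $\pi_1$. We give a complete proof of \eqref{int_K} by a different method, which does not use Galatius's theorem. For $G\ne1$ the formulas \eqref{int_main}--\eqref{int_cong} appear to be new. Analogues of \eqref{int_cong} for surfaces come from \cite{GRW} and \cite{P}.

Several tools are adapted from earlier work. Lemma \ref{DV} follows an argument of A. Djament and C. Vespa \cite{DV}. Lemma \ref{Sco} is a variant of A. Scorichenko's vanishing criterion as developed in \cite{D}. The induction in theorem \ref{stability} is the usual one, as in \cite{RWW}. Graphs attached to a space are studied in \cite{B}, and a Waldhausen construction for graphs appears in \cite{BCGP}.

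The paper is organized as follows. Section \ref{s_groupoids} studies the effect of adding generators to a presentation. In section \ref{s_graphs} we replace presentations by graphs, and in section \ref{s_K} we prove \eqref{int_K}. Section \ref{s_limits} is devoted to higher limits and section \ref{s_cong} to presentations of finite rank.

\section{Groupoids of presentations.}\label{s_groupoids}

\subsection{Group completion.}
Let $M$ be an $E_\infty$-space, for instance the classifying space of a symmetric monoidal category, and let $\K(M)$ be the associated connective spectrum. We use the following standard facts \cite{MS}, \cite{S}.
\begin{itemize}
\item[(K1)] $H_*(\Omega^\infty\K(M))=H_*(M)[(\pi_0M)^{-1}]$. Hence a map of $E_\infty$-spaces induces an equivalence of spectra if it becomes a homology isomorphism after an element of $\pi_0$ is inverted.
\item[(K2)] $\K$ preserves finite products, filtered colimits and realisations of simplicial objects. If $M$ is connected, then $M\simeq\Omega^\infty\K(M)$.
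\item[(K3)] $\K$ sends the free symmetric monoidal groupoid on a groupoid $\mathcal I$ to $\Sigma^\infty|\mathcal I|_+$.
\end{itemize}

\subsection{Adding generators.}
The groupoid $\A_G$ of homomorphisms $F\to G$, with $F$ free of finite rank, is symmetric monoidal under the free product. Let $\PP_G\subset\A_G$ consist of the epimorphisms. The monoid $\pi_0\A_G$ is generated by the classes $x_g$ of the maps $\langle y\rangle\to G$, $y\mapsto g$. We put $t=x_1$. A Nielsen move gives $x_g^2=x_gt$.

For a presentation $\pi$ we denote by $\pi_n=\pi*F_n$ the presentation with $n$ more generators, all mapped to $1$. If $T$ is a representation of $\Pres(G)$, then $x_g$ acts on $H_*(\PP_G,T)$ by means of the inclusion $F\to F*\langle y\rangle$.

\begin{Lemma}\label{nilp}
$(x_g-t)^{i+1}=0$ on $H_i(\PP_G)$.
\end{Lemma}
\begin{Corollary}\label{completion}
Any two presentations of $G$ become isomorphic after adding trivial generators, and
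$$H_*(\Omega^\infty\K(\A_G))=H_*(\PP_G)[t^{-1}],\qquad H_*(\Omega^\infty_0\K(\A_G))=\varinjlim_n H_*(\Aut(\pi_n)).$$
\end{Corollary}
\begin{proof}
The modules $D_k(\pi)=\Z[\pi^{-1}(g)^{k+1}]$ form a functorial resolution of $\Z$. So there is a spectral sequence $E^1_{k,q}=H_q(\PP_G,D_k)\Rightarrow H_{k+q}(\PP_G)$, on which $x_g$ and $t$ act. The term $E^1_{k,*}$ is the homology of the groupoid of tuples $(\pi,w_0,\dots,w_k)$ with $\pi(w_j)=g$. On this groupoid the functors inducing $x_g$ and $t$ are isomorphic, by the map which fixes $F$ and sends $y$ to $yw_0$. Hence $x_g=t$ on $E^1$, and the lemma follows.

The case $i=0$ gives $[\pi]t^{r'}=[\pi][\pi']=[\pi']t^r$ for presentations of ranks $r$ and $r'$. Further, $H_*(\PP_G)$ is an ideal of $H_*(\A_G)$ containing an element of $\pi_0$, so the two agree when $\pi_0$ is inverted. By the lemma every $x_g$ is already invertible on $H_*(\PP_G)[t^{-1}]$. Now apply (K1).
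\end{proof}

\begin{Lemma}\label{DV}
$H_*(\PP_G,R_{ab}\otimes T)[t^{-1}]=0$ for any representation $T$.
\end{Lemma}
\begin{proof}
Since $R$ is free, the part $\dots\to\Z[R^2]\to\Z[R]$ of its bar complex is a resolution of the free abelian group $R_{ab}$ by free abelian groups. It remains a resolution after tensoring with $T$. We get a spectral sequence with first page $H_q(\PP_G,\Z[R^k]\otimes T)$, $k\geq1$, and with differential $d=\sum(-1)^jd_j$. It suffices to show that $t$ kills the second page.

The first page is the homology, with coefficients in $T$, of the groupoid of tuples $(\pi;w_1,\dots,w_k)$ with $w_j\in R$. Let $h$ be induced by
$$(\pi;w_1,\dots,w_k)\mapsto(\pi*\langle y\rangle;y,w_1,\dots,w_k),\qquad y\mapsto1\in G.$$
Then $d_0h=t$ and $d_{j+1}h=hd_j$ for $j\geq1$. The automorphism $y\mapsto yw_1$ fixes $F$, so it acts trivially on the image of $T(\pi)$. It is a natural isomorphism between the functors inducing $hd_0$ and $d_1h$. Therefore $dh+hd=t$. This includes the case $k=1$, where $d_0=d_1$.
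\end{proof}

\section{Graphs attached to a $G$-space.}\label{s_graphs}

Let $Y$ be a $G$-set. A {\it graph over $Y$} is a graph $\Gamma$ with an action of $G$ whose vertex set $V\Gamma$ contains $Y$. We require that $G$ act freely, with finitely many orbits, on $V\Gamma\setminus Y$ and on the set of unoriented edges. Loops and multiple edges are allowed. A {\it collapse} is an equivariant map, identical on $Y$, which contracts some edges and maps the other edges bijectively onto the edges of the target, so that the preimage of every vertex is a tree.

Let $\M(Y)$ be the category whose objects are the graphs over $Y$ in which every vertex is joined to $Y$ by a path, and whose morphisms are collapses. It is symmetric monoidal under gluing along $Y$, and it is functorial in $Y$.

For $\Delta\in\M(*)$ let $\partial\Delta$ be the set of half-edges at the fixed vertex $*$. This is a free $G$-set with finitely many orbits. A collapse $\Delta\to\Delta'$ induces a map $\partial\Delta'\to\partial\Delta$, obtained by following the contracted tree back to $*$. A graph over $Y$ is a graph over $*$ together with an equivariant attaching map $\partial\Delta\to Y$. Thus the classifying space of $\M(Y)$ is
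\begin{equation}\label{MY}
M(Y)=\hocolim_{\Delta\in\M(*)}\ {\sf Map}_G(\partial\Delta,Y).
\end{equation}
We use this formula to define the $E_\infty$-space $M(Y)$ for any $G$-space $Y$. Each mapping space in it is a finite power of $Y$. Hence $M$ commutes with realisations, and it inverts the equivariant maps that are weak equivalences of the underlying spaces.

\begin{Proposition}\label{invariance}
For every non-empty $G$-space $Y$ the map $\K(M(Y))\to\K(M(*))$ is an equivalence.
\end{Proposition}

The proof rests on two lemmas.

\begin{Lemma}\label{CV}
The symmetric monoidal functor $\M(G)\to\A_G$, $\Gamma\mapsto(\pi_1(\Gamma/G)\to G)$, is a homotopy equivalence.
\end{Lemma}
\begin{proof}
Division by $G$ identifies $\M(G)$ with the category of finite connected based graphs equipped with a homomorphism from $\pi_1$ to $G$. Both sides are thus categories of elements of ${\sf Hom}(-,G)$, and we may assume $G=1$.

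Call a graph reduced if it has no separating edges and no bivalent vertices other than the base point. For reduced graphs the assertion is the contractibility of the spine of Auter space \cite{CV}, \cite{H}, \cite{HV}. Collapsing all separating edges is a functor which receives a natural transformation from the identity, so we may discard graphs with such edges. On the remaining graphs, erasing the bivalent vertices other than the base point is a cofibred functor to the reduced graphs. Its fibres are products of copies of the opposite of the category of non-empty finite linear orders and injections. They are contractible.
\end{proof}

A superscript $c$ will indicate connected graphs. Lemma \ref{CV} identifies $\M^c(G)$ with $\PP_G$, and $H_1(\Gamma)$ with $R_{ab}$.

\begin{Lemma}\label{subdivision}
Let $\mathcal B$ be $\M^c(G)$, or the category of chains $\Gamma_1\subset\dots\subset\Gamma_n=\Gamma$ of connected graphs over $*$ and collapses of chains. For every $s$ the map
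$$\hocolim_{\mathcal B}\ (V\Gamma)^s\longrightarrow\hocolim_{\mathcal B}\ |\Gamma|^s$$
is a homology isomorphism.
\end{Lemma}
\begin{proof}
The relative cellular chains of $(|\Gamma|^s,(V\Gamma)^s)$ are sums of functors $T=C_1(\Gamma)^{\otimes j}\otimes C_0(\Gamma)^{\otimes s-j}$ with $j\geq1$. So it suffices to prove that $H_*(\mathcal B,T)=0$.

Let $\beta,\tau:\mathcal B\to\mathcal B$ divide every edge into two and three parts respectively. Collapsing the outer thirds gives $\varepsilon:\tau\to{\sf id}$, and collapsing the middle thirds gives $\varepsilon':\tau\to\beta$. Let $\iota:T\to T\tau$ fix the vertices and send each edge to its middle third. Then $T(\varepsilon)\iota={\sf id}$ and $T(\varepsilon')\iota=0$.

An endofunctor $\varphi$ of $\mathcal B$ induces $\varphi_*:H_*(\mathcal B,T\varphi)\to H_*(\mathcal B,T)$, and a natural transformation $\alpha:\varphi\to\psi$ gives $\varphi_*=\psi_*T(\alpha)_*$. Hence on $H_*(\mathcal B,T)$ we have
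$${\sf id}=T(\varepsilon)_*\iota_*=\tau_*\iota_*=\beta_*T(\varepsilon')_*\iota_*=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of proposition \ref{invariance}]
We first consider an inclusion $G\subset Y=G\sqcup Y'$, where $Y'$ is a free $G$-set with $s$ orbits. Let $\M'(Y)\subset\M(Y)$ consist of the graphs with connected quotient. Let $\mathcal N$ be the category of pairs $(\Gamma,a)$ with $\Gamma\in\M(G)$ and $a:Y'\to V\Gamma$ equivariant.

Regarding the points of $Y'$ as ordinary vertices gives a functor $\M'(Y)\to\mathcal N$. Adjoining a new copy of $Y'$, with an edge from each $y$ to $a(y)$, gives a functor back. Both composites map to the identity by collapsing the new edges, so these functors are homotopy equivalences.

Fix an equivariant map $a_0:Y'\to G$, and let $L\in\M(Y)$ have one edge from each $y\in Y'$ to $a_0(y)$. Multiplication by $L$, as a functor $\M(G)\to\M'(Y)$, corresponds to the section $\Gamma\mapsto(\Gamma,a_0)$ of $\mathcal N\to\M(G)$. Collapsing the edges of $L$ in $\mathcal N$ shows that
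\begin{equation}\label{slide}
\text{for each } b\in\pi_0\M(Y)\text{ there is } b'\in\pi_0\M(G)\text{ with } Lb=Lb'.
\end{equation}

Now restrict to connected graphs. By lemma \ref{subdivision} the homology of $\mathcal N^c$ is the abutment of a spectral sequence with second page $H_p(\PP_G,H_q(|\Gamma|^s))$. For $q>0$ the coefficients are sums of copies of $R_{ab}^{\otimes q}$. By lemma \ref{DV}, the projection $\mathcal N^c\to\M^c(G)$ is a homology isomorphism after $t$ is inverted. So its section gives an isomorphism
$$L:H_*(\M^c(G))[t^{-1}]\overset{\cong}\longrightarrow H_*(\M^c(Y))[t^{-1}].$$
The source is $H_*(\Omega^\infty\K(\M(G)))$ by corollary \ref{completion}. By \eqref{slide} all of $\pi_0\M(Y)$ acts invertibly on the target. Since $\M^c(Y)$ is a non-empty ideal of $\M(Y)$, the target is $H_*(\Omega^\infty\K(\M(Y)))$, in which $L$ is a unit. Therefore $\K(\M(G))\simeq\K(\M(Y))$.

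By filtered colimits the same holds for any free $Y'$. So every map of non-empty free $G$-sets induces an equivalence on $\K(M(-))$. For a non-empty $G$-space $Y$, apply this in each degree to the map of simplicial $G$-sets ${\sf Sing}(Y)\times EG\to EG$ and use (K2).
\end{proof}

\section{Stable homotopy as $K$-theory of presentations.}\label{s_K}

\begin{Theorem}\label{Ktheory}
There is an equivalence $\K(\A_G)\simeq\Sigma^\infty BG_+$, natural in $G$.
\end{Theorem}
\begin{Corollary}\label{stablehom}
For any presentation $\pi$ of $G$ we have $\varinjlim_nH_*(\Aut(\pi_n))\cong H_*(Q_0(BG_+))$.
\end{Corollary}

The corollary follows from corollary \ref{completion}. For the theorem we use Waldhausen's construction \cite[\S 1.3]{W}.

Let $\C$ be the category of all graphs over $*$. Its morphisms are the equivariant based maps sending vertices to vertices and each edge to an edge or a vertex. Take injections as cofibrations and collapses as weak equivalences. The pushout of $B\supset A\to C$ has the cells of $C$ and of $B\setminus A$.

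The gluing axiom holds. Indeed, for a map of such diagrams consisting of collapses, the preimage of a vertex is either a tree in $B\setminus A$, or a tree in $C$ with rooted trees from $B$ attached to it. Let $\C^c$ and $\C^0$ be the Waldhausen subcategories of connected graphs and of graphs without edges.

For a Waldhausen category $\mathcal D$, the category $wS_n\mathcal D$ of chains $*=A_0\subset\dots\subset A_n$ is symmetric monoidal under the wedge. We put
$$\SB(\mathcal D)=|\,[n]\mapsto\K(wS_n\mathcal D)\,|.$$
By (K2), $\Omega^\infty\SB(\mathcal D)=|wS_\bullet\mathcal D|$.

\subsection{Connected graphs.}
\begin{Proposition}\label{plus}
The natural map $\Sigma\K(\M(*))\to\SB(\C^c)$ is an equivalence.
\end{Proposition}
\begin{proof}
We have $wS_1\C^c=\M(*)$. It suffices to show that the functor $wS_n\C^c\to wS_{n-1}\C^c\times\M(*)$, which forgets $\Gamma_n$ and records $\Gamma_n/\Gamma_{n-1}$, is an equivalence on $\K$. For then $[n]\mapsto\K(wS_n\C^c)$ is the bar construction on $\K(\M(*))$.

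Extending a chain by a term $\Gamma_n$ amounts to choosing an object of $\M(V\Gamma_{n-1})$, and likewise for morphisms. So on classifying spaces our functor is the composite
$$\hocolim_{wS_{n-1}\C^c}M(V\Gamma_{n-1})\longrightarrow\hocolim_{wS_{n-1}\C^c}M(|\Gamma_{n-1}|)\longrightarrow\hocolim_{wS_{n-1}\C^c}M(*).$$
Substitute \eqref{MY} and interchange the homotopy colimits. Lemma \ref{subdivision} then shows that the first map is a homology isomorphism.

Let $t$ denote an orbit of loops at $*$, placed in the last layer. Every object of $\M(*)$ collapses to a wedge of such orbits. Since $Y=|\Gamma_{n-1}|$ is connected, \eqref{MY} shows that $t$ generates $\pi_0M(Y)$. By (K1) and proposition \ref{invariance}, the map $H_*(M(Y))[t^{-1}]\to H_*(M(*))[t^{-1}]$ is an isomorphism. Hence the second map is a homology isomorphism after $t$ is inverted, and (K1) applies.
\end{proof}

Let $\C(k)$ be the category of sequences of collapses $\Gamma^0\to\dots\to\Gamma^k$ in $\C$. We give it termwise cofibrations, and take the isomorphisms as weak equivalences. Define $\C^c(k)$ in the same way. Writing out the nerve in the direction of collapses gives (see \cite[\S 1.4]{W})
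\begin{equation}\label{nerve}
\SB(\C)\simeq|\,[k]\mapsto\SB(\C(k))\,|,\qquad \SB(\C^c)\simeq|\,[k]\mapsto\SB(\C^c(k))\,|.
\end{equation}

\begin{Proposition}\label{cone}
The map $\SB(\C^c)\to\SB(\C)$ is an equivalence.
\end{Proposition}
\begin{proof}
Fix $k$. For each vertex $v\neq*$ of $\Gamma^0$, attach to every $\Gamma^j$ an edge from $*$ to the image of $v$. This defines an exact functor $\kappa:\C(k)\to\C^c(k)$. There is a cofibration sequence of exact functors ${\sf id}\mono\kappa\epi\lambda$, where $\lambda$ is the constant sequence on the wedge of the new edges. The functor $\lambda$ also takes values in $\C^c(k)$.

By the additivity theorem \cite[1.3.2, 1.4.2]{W}, $\kappa_*={\sf id}+\lambda_*$ on the homotopy groups of both $\SB(\C(k))$ and $\SB(\C^c(k))$. So $\kappa_*-\lambda_*$ is inverse to the map induced by the inclusion. Now use \eqref{nerve}.
\end{proof}

\subsection{D\'evissage.}
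\begin{Proposition}\label{devissage}
The map $\SB(\C^0)\to\SB(\C)$ is an equivalence, and $\SB(\C^0)\simeq\Sigma^{\infty}(S^1\wedge BG_+)$.
\end{Proposition}
\begin{proof}
The groupoid $wS_n\C^0$ is free symmetric monoidal on $n$ copies of the group $G$. So the second assertion follows from (K3).

Fix $k$. We regard an object of $\C(k)$ as the graph $\Gamma=\Gamma^0$, with each edge labelled by the step at which it is collapsed. An edge which is never collapsed gets the label $k+1$. Let $\Phi\subset\Gamma$ be the preimage of $V\Gamma^k$. It is a forest containing all the vertices. The subobjects of $\Gamma$ are the invariant subgraphs which contain $*$ and meet each component of $\Phi$ in a connected or empty set.

Call $\Gamma$ {\it indecomposable} if $(|\Gamma|\setminus*)/G$ is non-empty and connected. Every object, together with any chain of subobjects, is uniquely a wedge of indecomposable ones. By (K3), $\K(wS_n\C(k))$ is the suspension spectrum of the groupoid of indecomposable objects $D$ with a chain $*=A_0\subset\dots\subset A_n=D$.

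{\it Step 1: cells.} We build $\SB(\C(k))$ by admitting the indecomposable objects one at a time, in an order in which every object comes after the summands of its proper subquotients. This is possible because proper subquotients have fewer orbits of cells.

Let $N$ be the nerve of the poset of subobjects of $D$. Let $\partial N\subset N$ consist of the chains with $(A_0,A_n)\ne(*,D)$. The rule $A_\bullet\mapsto A_\bullet/A_0$ is a simplicial functor from the action groupoid of $\Aut(D)$ on $N$ to $wS_\bullet\C(k)$. It sends $\partial N$ to the part already built. In each degree it identifies the complement of $\partial N$ with the groupoid of new indecomposable objects. So admitting $D$ is a pushout along
$$\Sigma^\infty(\partial N_{h\Aut(D)})_+\longrightarrow\Sigma^\infty(N_{h\Aut(D)})_+.$$
Here $N$ is contractible, and $\partial N$ is the suspension of the poset $P(D)$ of subobjects other than $*$ and $D$. Hence admitting $D$ changes nothing if $P(D)$ is contractible.

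{\it Step 2: the cells that matter.} Consider the objects obtained by taking one free orbit of the following graphs: an isolated vertex $v$; a loop $e$ at $*$; an edge $r_j$ from $*$ to a new vertex; an edge $I_j$ between two new vertices. The index $j\le k$ is the label of the edge. Wedges of these objects are closed under subquotients. We claim that $P(D)$ is contractible for every other indecomposable $D$.

Suppose that $D\ne\Phi$. Since $D\neq e$, no edge has both ends at $*$. So every $A\in P(D)$ contains a vertex other than $*$. The inclusions $A\supset A\cap\Phi\subset\Phi$ take place in $P(D)$ and contract it.

Suppose that $D=\Phi$. Then $D$ is a free orbit of a finite tree $U$ with at least two edges, and either $*$ is a leaf of $U$ or $U$ does not contain $*$. In the first case the edge at $*$ is the least element of $P(D)$. In the second case $P(D)$ is the poset of non-empty proper subtrees of $U$. Cover it by the subposets of subtrees avoiding a given leaf. As $U$ has a vertex which is not a leaf, every intersection of these subposets has a greatest element. So $P(D)$ is contractible, and the claim is proved.

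{\it Step 3: comparison.} Send a chain in $wS_n\C(k)$ to its $G$-set of edges, remembering for each edge its label and the stage of the chain at which it appears. This is a bisimplicial symmetric monoidal functor to the free symmetric monoidal groupoid on $n(k+1)$ copies of the group $G\times C_2$, where $C_2$ reverses an edge. It is trivial on $\C^0$. By (K3) we obtain a map, simplicial in $k$,
\begin{equation}\label{edges}
\SB(\C(k))/\SB(\C^0)\longrightarrow\Sigma^\infty\big(S^1\wedge\Delta^1_k\wedge B(G\times C_2)_+\big).
\end{equation}
The labels are the $k+1$ simplices of $\Delta^1_k$ other than the base point, which is an end point of $\Delta^1$. Since $\Delta^1$ is contractible, so is the realisation of the target. By \eqref{nerve} it remains to show that \eqref{edges} is an equivalence.

By steps 1 and 2, the source has one wedge summand coming from $e$ and one coming from each pair $(r_j,I_j)$. The first is $\Sigma^\infty(S^1\wedge B(G\times C_2)_+)$, and it maps identically to the summand with label $k+1$.

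The subobjects of $I_j$ form the square $\{*,v_1,v_2,I_j\}$. Let $N$ be its nerve, and let $N'\subset N$ consist of the chains with $A_n\ne I_j$ or $A_0=I_j$. The chains outside $N'$ give the filtered copies of $I_j$ when $A_0=*$, and those of $r_j$ when $A_0\in\{v_1,v_2\}$. So the $j$th summand is $\Sigma^\infty(N/N')_{h(G\times C_2)}$. On it, \eqref{edges} is induced by the map $(N,N')\to(\Delta^1,\partial\Delta^1)$ which sends $I_j$ to $1$ and the other subobjects to $0$. This is an equivalence of pairs, because $N$ is contractible and $N'$ has two contractible components.
\end{proof}

\begin{proof}[Proof of theorem \ref{Ktheory}]
Lemma \ref{CV} and propositions \ref{invariance}, \ref{plus}, \ref{cone} and \ref{devissage} give equivalences
$$\Sigma\K(\A_G)\leftarrow\Sigma\K(\M(G))\to\Sigma\K(\M(*))\to\SB(\C^c)\to\SB(\C)\leftarrow\SB(\C^0).$$
The functors inducing them commute, up to canonical isomorphism, with induction of free orbits along a homomorphism $G\to G'$. Hence the equivalences are natural in $G$.
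\end{proof}

\section{Higher limits as stable cohomology.}\label{s_limits}

\subsection{Presentations of finite rank.}
Recall that $\ilimit^i\,T=\Ext^i(\Z,T)$, where $\Ext$ is taken in the category of representations. The higher limits can be computed from the coproducts of any one presentation \cite[Theorem 2.12]{IMP}. So they are not affected by our restriction on the rank.

Consider $\pi*\langle y_0,\dots,y_m\rangle$, with all $y_j$ mapped to $1$, and let $p_j$ be its endomorphism killing $y_j$. We say that $T$ is {\it polynomial of degree} $\le m$ if
$$(1-T(p_0))\cdots(1-T(p_m))=0\ \ \text{ for every }\pi.$$
This condition passes to subquotients and extensions, and degrees add under tensor products. Adding a trivial generator adds a summand $\Z[G]$ to $R_{ab}$. Therefore $R_{ab}^{\otimes m}\otimes_{\Z[G]}M$ and $\gamma_m(R)/[\gamma_m(R),F]$ have degree $\le m$.

The inclusions $\Aut(\pi_n)\subset\Aut(\pi_{n+1})$ and the retractions $\pi_{n+1}\to\pi_n$ define a tower of cochain complexes $C^*(\Aut(\pi_n),T(\pi_n))$. We denote the cohomology of its homotopy limit by $H^*_{st}(T)$.

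\begin{Theorem}\label{main}
For a finitely generated group $G$ and a polynomial representation $T$ of $\Pres(G)$ there are natural isomorphisms
$$H^i_{st}(T)\cong\Ext^i(\Q,T)\cong\ilimit^i\ T\oplus\Ext^i(\widetilde\Q,T).$$
The first summand is included by the restriction map. The second vanishes for $i=0$.
\end{Theorem}
\begin{Corollary}
If $T$ takes values in rational vector spaces, then
$$H^i_{st}(T)\cong\ilimit^i\ T\ \oplus\ \bigoplus_{j=1}^i\Ext^{i-j}(\Lambda^jF_{ab},T).$$
\end{Corollary}

The corollary holds because $Q_0(BF_+)\simeq Q_0S^0\times Q(BF)$, and the rational chains of this space are naturally the free graded commutative algebra on $\widetilde C_*(BF;\mathbb Q)\simeq(F_{ab}\otimes\mathbb Q)[1]$.

To prove the theorem we first represent the functor $H^*_{st}$. For a presentation $\rho:F\epi G$ let $Z_n(\rho)$ be the action groupoid of $\Aut(\pi_n)$ on ${\sf Hom}(\pi_n,\rho)$. Put $Z=\hocolim_nZ_n$. By the Yoneda lemma,
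\begin{equation}\label{yoneda}
H^*_{st}(T)=\Ext^*(C_*Z,T).
\end{equation}
The groupoid $Z_n(\rho)$ is equivalent to the full subgroupoid of $\A_F$ on the maps $f$ with $\rho f\cong\pi_n$, and the transition maps are multiplication by $t$. Sort the maps $f$ by their images and use corollary \ref{completion}. We obtain
\begin{equation}\label{sumH}
H_q(Z(\rho))=\bigoplus_H H_q(\Omega_0^\infty\K(\A_H)),
\end{equation}
where $H$ runs over the finitely generated subgroups of $F$ with $\rho(H)=G$.

Group completion, followed by translation by powers of $t$, gives a natural map $\phi:Z(\rho)\to\Omega^\infty_0\K(\A_F)$. It is an isomorphism on the summand $H=F$ of \eqref{sumH}. Put $\mathcal Z=H_q(Z)$ and let $\mathcal K\subset\mathcal Z$ be the kernel of $\phi_*$.

\begin{Lemma}\label{Sco}
$\Ext^*(\mathcal K,T)=0$ for polynomial $T$.
\end{Lemma}
\begin{proof}
For $w\in R=\ker\rho$ put $e_w=x_wt^{-1}$. These are commuting idempotents on $\mathcal Z(\rho)$. They satisfy $e_1=1$ and $u_*e_w=e_{u(w)}u_*$ for every morphism $u$ of presentations. The operator $e_w$ sends the summand $H$ to the summand $\langle H,w\rangle$. On the target of $\phi_*$ it is an invertible idempotent, hence the identity.

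For $z\in\mathcal K(\rho)$, a finite product $e$ of these idempotents sends $z$ to the summand $F$. Then $ez=0$, because $\phi_*(ez)=0$. Thus $\mathcal K=\sum_w(1-e_w)\mathcal Z$. It follows that $\mathcal K$ has a resolution with $k$th term
$$\bigoplus_{w_0,\dots,w_k\in R}(1-e_{w_0})\cdots(1-e_{w_k})\mathcal Z.$$
Exactness is checked on finitely many $w$ at a time: on each joint eigenspace of the idempotents we get the chain complex of a simplex.

Let $\mathcal E$ be the category of tuples $(\rho,w_0,\dots,w_k)$, and let $\mathcal N=\prod_a(1-e_{w_a})\mathcal Z$, a representation of $\mathcal E$. The $k$th term above is the left Kan extension of $\mathcal N$ to $\Pres(G)$. This extension is an exact functor, so it suffices to prove that $\Ext^*_{\mathcal E}(\mathcal N,T)=0$.

Let $T$ have degree $\le m$. Let $\sigma:\mathcal E\to\mathcal E$ add trivial generators $y_0,\dots,y_m$. There are natural transformations $p_j:\sigma\to\sigma$, and $v:\sigma\to{\sf id}$ with $v(y_j)=w_0$. Define $s:\mathcal N\to\mathcal N\sigma$ as the map induced by the inclusion, followed by $\prod_j(1-e_{y_j})$. Then $\mathcal N(v)s={\sf id}$ and $\mathcal N(p_j)s=0$.

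For $\xi\in\Ext^*_{\mathcal E}(\mathcal N,T)$, naturality in the derived category now gives
\begin{align*}
\xi=T(v)\circ\sigma^*\xi\circ s&=T(v)\circ\sigma^*\xi\circ\prod_j(1-\mathcal N(p_j))\circ s\\
&=T(v)\circ\prod_j(1-T(p_j))\circ\sigma^*\xi\circ s=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By theorem \ref{Ktheory}, $\phi$ induces a map $C_*Z\to\Q$ in the derived category of representations. It is onto on homology. So its cone is bounded below and has the kernels $\mathcal K$ as homology. Lemma \ref{Sco} and \eqref{yoneda} give the first isomorphism.

The base point of $Q_0(BF_+)$ gives a splitting $\Q\simeq\Z\oplus\widetilde\Q$, and $\widetilde\Q$ has homology only in positive degrees. The restriction map is induced by $C_*Z\to\Z$, which factors through $\Q$.
\end{proof}

\subsection{Presentations of infinite rank.}
Let $A$ be a countable group, a countable abelian group, or a countably generated associative algebra over a field. Let $E$ be the free object of countably infinite rank. Consider presentations of $A$ of that rank. Define $\pi_n$, $H^*_{st}$ and polynomiality as before, with each added generator replaced by a copy of $E$ whose generators map trivially to $A$.

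\begin{Theorem}\label{infinite}
In this setting $H^i_{st}(T)\cong\ilimit^i\ T$ for every polynomial representation $T$ and every $i$.
\end{Theorem}
\begin{proof}
For a countably generated object $B$, let $\A_B$ be the groupoid of maps $F\to B$, where $F$ is free of rank zero or of countably infinite rank. Every map $w:E\to B$ gives a class $x_w$, and the trivial map gives $t$. The infinite coproduct $f\mapsto f*f*\cdots$ is a symmetric monoidal functor $\infty$ with ${\sf id}*\infty\cong\infty$. Hence $\K(\A_B)\simeq0$.

The proof of lemma \ref{nilp} applies with lifts of $w$ in place of lifts of $g$. So $H_*(\PP_B)[t^{-1}]=\Z$. Therefore \eqref{sumH} becomes a sum of copies of $\Z$ in degree zero, indexed by the subobjects $H\subset F$ with $\rho(H)=A$. The map $\phi$ becomes the map to a point.

The proof of lemma \ref{Sco} applies as well. Now $w$ runs over the maps $E\to F$ sending the generators into $\ker\rho$, and each $y_j$ is a copy of $E$. Thus $H^*_{st}(T)=\Ext^*(C_*Z,T)=\Ext^*(\Z,T)$.
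\end{proof}

For a presentation $I\mono F\epi A$ of an algebra, $F/I^{m+1}$ has degree $\le m$. So the formulas of \cite{IM} take the form
\begin{align*}
H_{2m-i}(G,M)&=H^i_{st}\big(R_{ab}^{\otimes m}\otimes_{\Z[G]}M\big)&&\text{for } i<m,\\
H_{2m-i}(A,M)&=H^i_{st}\big((I^m/I^{m+1})\otimes_{A^e}M\big)&&\text{for } i<m,\\
HC_{2m-i}(A)&=H^i_{st}\big(F/(I^{m+1}+[F,F])\big)&&\text{for } i\in\{0,1\},\ m\geq1.
\end{align*}
In the last line $A$ is augmented and the field has characteristic zero, as in \cite{IM}.

\section{Congruence subgroups.}\label{s_cong}

We return to presentations of groups of finite rank. Let $\ell=\ell(G)$ be the least positive integer such that every $(\ell+1)$-tuple in $G$ is Nielsen equivalent to a tuple containing $1$, if there is such an integer.

For a non-trivial finite group $\ell\le\log_2|G|$, since in a longer tuple some entry lies in the subgroup generated by the preceding ones. Also $\ell(\Z)=1$ by the Euclidean algorithm. Reducing a tuple first in $G/N$ and then in $N$ gives $\ell(G)\le\ell(N)+\ell(G/N)$. Hence $\ell(G)$ is finite for every virtually polycyclic group.

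Any two presentations of rank $n\geq2\ell$ are isomorphic. Indeed, they reduce to tuples $(a_1,\dots,a_\ell,1,\dots,1)$ and $(b_1,\dots,b_\ell,1,\dots,1)$. Both of these are equivalent to $(a_1,\dots,a_\ell,b_1,\dots,b_\ell,1,\dots,1)$.

\begin{Theorem}\label{stability}
Let $\ell=\ell(G)$ be finite, let $T$ have degree $\le m$, and let $\pi$ be a presentation of rank $n\geq(\ell+2)(i+3)+2m$. Then
$$H^i(\Aut(\pi),T(\pi))\cong H^i_{st}(T)\cong\ilimit^i\ T\oplus\Ext^i(\widetilde\Q,T).$$
\end{Theorem}
\begin{Corollary}\label{congruence}
Let $G$ be finite or, more generally, virtually polycyclic, and let $\pi$ have rank $n$.
\begin{enumerate}
\item If $n\geq(\ell+2)(i+3)$, then $H_i(\Aut(\pi))\cong H_i(Q_0(BG_+))$. In particular, $\Aut(\pi)_{ab}\cong\Z/2\oplus G_{ab}$ for $n\geq4\ell+8$.
\item If $n\geq(\ell+2)(i+3)+2m$ and $i<m$, then $H_{2m-i}(G,M)$ is a direct summand of $H^i(\Aut(\pi),R_{ab}^{\otimes m}\otimes_{\Z[G]}M)$. For $i=0$ they are equal.
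\end{enumerate}
\end{Corollary}

For (1), apply the theorem to the constant representation $\mathbb Q/\Z$ and use corollary \ref{stablehom}. For (2), use \eqref{int_IM}.

The proof of the theorem needs a lemma. Let $X(F)$ be the simplicial complex whose vertices are the pairs $(y,B)$ with $F=B*\langle y\rangle$ and $y\neq1$. Its simplices come from the decompositions $F=C*\langle y_1\rangle*\dots*\langle y_p\rangle$, where the complement of $y_j$ is generated by $C$ and the other $y$'s. The link of such a simplex is $X(C)$.

If $F$ has rank $n$, then $X(F)$ is $\frac{n-3}2$-connected. Indeed, it is a retract of the semi-simplicial set of ordered simplices, which has this connectivity by \cite[Proposition 5.3]{RWW}, based on \cite{HV}. For a homomorphism $f:F\to G$ let $X(f)\subset X(F)$ be the full subcomplex on the vertices with $f(y)=1$.

\begin{Lemma}\label{acyclic}
$\widetilde H_{q-1}(X(f))=0$ if $F$ has rank $n\geq c(q)=(\ell+2)(q+1)-1$.
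\end{Lemma}
\begin{proof}
Put $h_q(f)=\widetilde H_{q-1}(X(f))$. For $q=0$ the claim is that $X(f)$ is non-empty, which is the definition of $\ell$. Let $q\geq1$ and argue by induction.

Filter the augmented chains of $X(F)$ by the number $p$ of vertices outside $X(f)$. We obtain a spectral sequence
$$E^1_{p,q}=\bigoplus h_q(f|_C)\ \Rightarrow\ \widetilde H_{p+q-1}(X(F)).$$
The sum is over the simplices with $p$ vertices, none of them in $X(f)$, and $C$ is the complement of the simplex.

Suppose that the rank is at least $c(q-1)+2$. Then it is at least $2q+1$, so $E^\infty_{0,q}=0$. By induction $E^1_{r,q-r+1}=0$ for $r\geq2$. So $d^1$ maps onto $E^1_{0,q}$. In other words, $h_q(f)$ is generated by the images of the groups $h_q(f|_B)$, for decompositions $F=B*\langle y\rangle$.

Since $n-\ell\geq c(q-1)+2$, we can apply this $\ell+1$ times. Hence $h_q(f)$ is generated by the images of the groups $h_q(f|_C)$ with $F=C*F'$ and $F'$ of rank $\ell+1$. Some basis of $F'$ contains an element of $\ker f$. The corresponding vertex of $X(f)$ is joined to every simplex of the image of $X(f|_C)$. So all these images vanish.
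\end{proof}

\begin{proof}[Proof of theorem \ref{stability}]
Let $\rho$ be a presentation of rank $n\geq2\ell$, and let $\rho_1$ be obtained from it by adding a trivial generator. Write $H^i_n=H^i(\Aut(\rho),T(\rho))$. Let $J^i(T,n)$ be the relative cohomology of stabilisation, so that there is an exact sequence
\begin{equation}\label{les}
H^{i-1}_{n+1}\to H^{i-1}_n\to J^i(T,n)\to H^i_{n+1}\to H^i_n.
\end{equation}
We prove by induction on $i$ and $m$ that
$$J^i(T,n)=0\ \ \text{ for } n\geq b(i,m)=(\ell+2)(i+1)+\ell+2m.$$
This implies that the towers $H^{i-1}_n$ and $H^i_n$ are constant in the range of the theorem, and then theorem \ref{main} finishes the proof. The induction starts from $i<0$ and from $m=-1$, that is, $T=0$.

Let $n\geq b(i,m)-1$. Consider the relative equivariant cohomology of the map $X(\rho)\to X(\rho_1)$, formed with augmented chains and with coefficients $T(\rho_1)\to T(\rho)$. We give degree $p$ to the simplices with $p$ vertices. By lemma \ref{acyclic} this cohomology vanishes in degrees $\le i$.

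For $p\le i+1$ we have $n-p\geq2\ell$. So in each of the two complexes the simplices with $p$ vertices form a single orbit. Its stabiliser is the product of $\Sigma_p$ and the automorphism group of the complementary presentation.

Put $T^{(p)}(\rho)=T(\rho*F_p)$, a representation of degree $\le m$. In the skeletal spectral sequence, $E_1^{p,*}$ is then the abutment of a spectral sequence starting from $H^*(\Sigma_p,J^*(T^{(p)},n-p)\otimes{\sf sgn})$. For $r\geq2$ we have $n-r\geq b(i-r+1,m)$, so $E_1^{r,i-r+1}=0$ by induction on $i$. Therefore the differential
$$d_1:J^i(T,n)\longrightarrow J^i(T^{(1)},n-1)$$
is injective.

We have $T^{(1)}=T\oplus T'$ with $T'$ of degree $\le m-1$. Since $n-1\geq b(i,m-1)$, induction on $m$ gives $J^i(T',n-1)=0$. So the map $u:J^i(T,n)\to J^i(T,n-1)$, induced by removing a trivial generator, is injective.

Different choices of that generator differ by an automorphism, so they induce the same map on the groups $H^*_n$. Hence $u$ is zero on the kernel and on the cokernel which make up $J^i(T,n)$ in \eqref{les}. It follows that $u^2=0$. For $n\geq b(i,m)$ the map $u^2$ is also injective, and so $J^i(T,n)=0$.
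\end{proof}

\end{document}
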